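\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\brho{\boldsymbol{\rho}}
\providecommand\dotdiv{\mathbin{\dot{-}}}

\begin{document}

\title[Hall's Condition for $\brho$-latin Rectangles]{Hall's Condition for $\brho$-latin Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an $r\times s$ latin rectangle on $k$ symbols, and suppose that symbol $\ell$ may be used at most $\rho_\ell$ times. We prove that $L$ extends to an $m\times n$ latin rectangle within these limits if and only if Hall's constrained condition holds, and we reduce this condition to two explicit families of inequalities. For $m=n$ and $\sum\rho_\ell=n^2$, Bahmanian (J. Combin. Theory Ser. A 190 (2022), 105632) gave a criterion that asks for the existence of an auxiliary sequence. We remove both the sequence and the two hypotheses. Our method also allows lower bounds on the frequencies, runs in polynomial time, and removes the auxiliary sequence from the 2026 theorem of Bahmanian and Johnsen-Yu on equitable rectangles. Two examples show that Hall-type conditions stop being sufficient just beyond these results.
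\end{abstract}

\maketitle

\section{Introduction}

Let $k,m,n,r,s$ be positive integers with $r\le m$ and $s\le n$, let $[k]:=\{1,\dots,k\}$, and let $\brho=(\rho_1,\dots,\rho_k)$ be a tuple of non-negative integers. A {\it line} of an array is a row or a column. An array filled with symbols from $[k]$ is a {\it $\brho$-latin rectangle} if no line repeats a symbol and each symbol $\ell$ is used at most $\rho_\ell$ times. If the array is $n\times n$, $1\le\rho_\ell\le n$ for all $\ell$, and $\sum_\ell\rho_\ell=n^2$, then each $\ell$ is used exactly $\rho_\ell$ times, and the array is a {\it $\brho$-latin square}. Except when we speak of squares, nothing is assumed about $\sum_\ell\rho_\ell$.

Our question is when an $r\times s$ $\brho$-latin rectangle extends to an $m\times n$ one. For ordinary latin squares the answer is due to Hall \cite{Hall} when $s=n$ and to Ryser \cite{Ryser} in general. For $\brho$-latin squares it is due to Goldwasser, Hilton, Hoffman, and \"Ozkan \cite{GHHO} when $s=n$ and to Bahmanian \cite{Bah} in general. Bahmanian and Johnsen-Yu \cite{BJ} recently carried the last result over to equitable squares, in which a symbol may be repeated in a line. See also \cite{BH} for the symmetric problem, and \cite{AH,Ballif} for other extension theorems without prescribed frequencies.

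We use the following notation. The given $r\times s$ array $L$ sits in the top left corner of an $m\times n$ array, and $E$ is the set of the remaining, empty, cells. The lines that meet $L$ are {\it old} and the others are {\it new}. Symbol $\ell$ occurs $e_\ell$ times in $L$, and
\[
p:=m-r,\qquad q:=n-s,\qquad d_\ell:=\rho_\ell-e_\ell,\qquad x\dotdiv y:=\max\{0,x-y\}.
\]
The letters $I$ and $J$ always stand for a set of old rows and a set of old columns, with complements $\bar I=[r]\setminus I$ and $\bar J=[s]\setminus J$. As in \cite{Bah}, $\mu_I(\ell)$ and $\mu_J(\ell)$ count the lines in $I$ and in $J$, respectively, from which $\ell$ is missing. Sums over $\ell$ run through $[k]$ unless stated otherwise. After a change of variables, Bahmanian's theorem reads as follows.

\begin{theorem}\cite[Theorem 1.3]{Bah}\label{old}
Let $m=n$, $1\le\rho_\ell\le n$ and $\sum_\ell\rho_\ell=n^2$. An $r\times s$ $\brho$-latin rectangle extends to a $\brho$-latin square if and only if there exist integers $x_\ell\ge d_\ell\dotdiv p$ and $y_\ell\ge d_\ell\dotdiv q$, with $x_\ell+y_\ell\le d_\ell$, $\sum_\ell x_\ell=rq$ and $\sum_\ell y_\ell=sp$, such that
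\[
|I|q\le\sum_\ell\min\{x_\ell,\mu_I(\ell)\},\qquad |J|p\le\sum_\ell\min\{y_\ell,\mu_J(\ell)\}\qquad\forall I,J.
\]
\end{theorem}

This criterion requires a search for the sequence $(x_\ell,y_\ell)$, and it does not name an obstruction when there is no extension. The main theorem of \cite{BJ} has the same form. Both papers dispense with the sequence only under additional hypotheses.

There is a natural candidate for the obstruction. For $H\subseteq E$, let $\nu_\ell(H)$ be the largest number of cells of $H$ that can receive $\ell$ without $\ell$ being repeated in a line. An extension puts $\ell$ in at most $\min\{d_\ell,\nu_\ell(H)\}$ cells of $H$, so it can exist only if
\begin{equation}\label{HCC}
|H|\le\sum_\ell\min\{d_\ell,\nu_\ell(H)\}\qquad\forall H\subseteq E.
\end{equation}
Following \cite{GHHO}, we call \eqref{HCC} {\it Hall's constrained condition}. It is known to be sufficient for extending a rectangle to an ordinary latin square \cite{HJ}, and to a $\brho$-latin square when $s=n$ \cite{GHHO}. Our main result is that it is always sufficient.

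\begin{theorem}\label{main}
For any $\brho$ and any $r\times s$ $\brho$-latin rectangle $L$, the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $L$ extends to an $m\times n$ $\brho$-latin rectangle.
\item[\textup{(b)}] $L$ satisfies Hall's constrained condition.
\item[\textup{(c)}] For all $I\subseteq[r]$ and $J\subseteq[s]$,
\begin{align}
|I|q+|J|p&\le\sum_\ell\min\Big\{d_\ell,\ \min\{q,\mu_I(\ell)\}+\min\{p,\mu_J(\ell)\}\Big\},\label{A}\\
pq+|I|q+|J|p&\le\sum_\ell\min\Big\{d_\ell,\ p+q,\ p+\mu_I(\ell),\ q+\mu_J(\ell)\Big\}.\label{B}
\end{align}
\end{enumerate}
\end{theorem}

For $\brho$-latin squares the conditions simplify further, and if $r+s\le n$, then the rows and the columns can be tested separately (see Corollary \ref{square}).

We obtain Theorem \ref{main} from a result that also admits lower bounds and repeated symbols. Let $L$ now be any $r\times s$ array on $[k]$, and let each symbol $\ell$ be given three non-empty intervals of non-negative integers, $A_\ell=[a_\ell,a_\ell']$, $B_\ell=[b_\ell,b_\ell']$ and $[\sigma_\ell,\rho_\ell]$.

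\begin{definition}\label{placement}
A set $S\subseteq E$ is a {\it placement} of $\ell$ if, after $\ell$ is written in the cells of $S$, its number of occurrences lies in $A_\ell$ in each of the $m$ rows, in $B_\ell$ in each of the $n$ columns, and in $[\sigma_\ell,\rho_\ell]$ in the whole array. A {\it completion} of $L$ is a filling of $E$ in which the new cells of every symbol form a placement of that symbol.
\end{definition}

For $w:E\to\mathbb R$, let $h_\ell(w)$ be the maximum of $w(S):=\sum_{c\in S}w(c)$ over the placements $S$ of $\ell$, or $-\infty$ if there are none. A completion partitions $E$ into placements, so it forces the weighted Hall inequality
\begin{equation}\label{WH}
w(E)\le\sum_\ell h_\ell(w).
\end{equation}
We divide $E$ into $r+s+1$ {\it blocks}: the $q$ empty cells of each old row, the $p$ empty cells of each old column, and the $p\times q$ {\it corner}. Symbol $\ell$ is {\it exact} if $\sigma_\ell=\rho_\ell$.

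\begin{theorem}\label{general}
Suppose that
\begin{equation}\label{hyp}
\text{every symbol $\ell$ is exact or has $a_\ell=b_\ell=0$.}
\end{equation}
Then $L$ has a completion if and only if \eqref{WH} holds for every $w:E\to\{-1,0,1\}$ that is constant on each block. One can find a completion, or decide that none exists, in time polynomial in $m$, $n$ and $k$.
\end{theorem}

Hypothesis \eqref{hyp} holds for latin rectangles with arbitrary lower and upper bounds on the frequencies. It also holds for the equitable squares of \cite{BJ}, for which Corollary \ref{equitable} gives explicit inequalities with no auxiliary sequence.

The proof starts, as in \cite{Bah}, by counting the symbols in each block. If all symbols are exact, the counting problem is a network flow problem. In general we relax it to a flow problem in two different ways, and the key step (Lemma \ref{exchange}) merges solutions of the two relaxations. In Section \ref{examples} we show that \eqref{hyp} cannot be dropped, and that Hall's constrained condition is no longer sufficient if a single cell of $L$ is left empty.

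\section{Tools}

We write $x\approx y$ if $\lfloor y\rfloor\le x\le\lceil y\rceil$. Bigraphs may have parallel edges. The following theorem of de Werra will turn counts into arrays.

\begin{theorem}\cite{deW}\label{dewerra}
For every $t\ge1$, the edges of a bigraph can be colored with $t$ colors so that, at each vertex $v$, the number of edges of each color is $\approx\deg(v)/t$.
\end{theorem}

A {\it network} is a digraph with bounds $g\le f$ on its arcs, which are integers or infinite, and with an integer {\it supply} $\theta(v)$ at each vertex, the supplies summing to zero. For a function $\phi$ on the arcs, $\partial\phi(v)$ is the outflow at $v$ minus the inflow. A {\it flow} is an integer function $\phi$ with $g\le\phi\le f$ and $\partial\phi=\theta$. Functions are extended to sets by summation, and $\operatorname{out}(W)$ and $\operatorname{in}(W)$ are the sets of arcs leaving and entering a vertex set $W$. We need Hoffman's circulation theorem in the following form (see \cite[Chapter 11]{Sch}).

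\begin{theorem}\cite{Hof}\label{hoffman}
A network has a flow if and only if $\theta(W)\le f(\operatorname{out}(W))-g(\operatorname{in}(W))$ for every set $W$ of vertices.
\end{theorem}

The colorings and flows in these two theorems can be found in polynomial time \cite{Sch}. Suppose that $\theta$ vanishes outside a set $T$ of {\it terminals}. A {\it relaxed flow} is an integer function $\phi$ with $g\le\phi\le f$ and $\partial\phi(v)=0$ for $v\notin T$.

\begin{lemma}\label{terminals}
If for every $U\subseteq T$ there is a relaxed flow $\phi$ with $\theta(U)\le\partial\phi(U)$, then the network has a flow.
\end{lemma}

\begin{proof}
Given $W$, take $\phi$ for $U=W\cap T$. Then
\[
\theta(W)=\theta(U)\le\partial\phi(U)=\partial\phi(W)\le f(\operatorname{out}(W))-g(\operatorname{in}(W)),
\]
so Theorem \ref{hoffman} applies.
\end{proof}

\section{Ryser's Theorem with Lower and Upper Bounds}\label{sec:general}

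In this section we prove Theorem \ref{general}, and we assume \eqref{hyp} throughout. Let $\ell$ occur $e_{i\ell}$ times in row $i$ of $L$ and $e'_{j\ell}$ times in column $j$ of $L$. We consider integer vectors
\[
\pi_\ell=(x_{1\ell},\dots,x_{r\ell};\ y_{1\ell},\dots,y_{s\ell};\ z_\ell)
\]
with one entry for each block, and we put
\[
x_\ell:=\sum_{i\in[r]}x_{i\ell},\qquad y_\ell:=\sum_{j\in[s]}y_{j\ell},\qquad t_\ell:=x_\ell+y_\ell+z_\ell.
\]
Such a vector is a {\it profile} of $\ell$ if its entries are non-negative and, for all $i\in[r]$ and $j\in[s]$,
\begin{gather}
e_{i\ell}+x_{i\ell}\in A_\ell,\qquad e'_{j\ell}+y_{j\ell}\in B_\ell,\qquad \sigma_\ell\le e_\ell+t_\ell\le\rho_\ell,\label{P1}\\
pa_\ell\le y_\ell+z_\ell\le pa'_\ell,\qquad qb_\ell\le x_\ell+z_\ell\le qb'_\ell.\label{P2}
\end{gather}
Counting the cells of a placement in each block gives a profile, since $y_\ell+z_\ell$ of these cells lie in the $p$ new rows and $x_\ell+z_\ell$ of them lie in the $q$ new columns. A family $\pi=(\pi_1,\dots,\pi_k)$ of integer vectors is {\it balanced} if
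\[
\sum_\ell x_{i\ell}=q\quad\forall i\in[r],\qquad \sum_\ell y_{j\ell}=p\quad\forall j\in[s],\qquad \sum_\ell z_\ell=pq.
\]
Our first lemma is the usual amalgamation step, which goes back to Hilton \cite{Hil} and is also used in \cite{Bah,BJ}.

\begin{lemma}\label{outline}
$L$ has a completion if and only if there is a balanced family of profiles.
\end{lemma}

\begin{proof}
A completion gives such a family by counting. Conversely, let $\pi$ be a balanced family of profiles. For an old column $j$, let $M_j$ be the multiset with $y_{j\ell}$ copies of each $\ell$, so $|M_j|=p$.

If $q>0$, form the bigraph with parts $[r]\cup\{\alpha\}$ and $[k]$ that has $x_{i\ell}$ edges $i\ell$ and $z_\ell$ edges $\alpha\ell$. Apply Theorem \ref{dewerra} with the $q$ new columns as colors. Vertex $i$ has degree $q$, so it has exactly one edge $i\ell$ of each color $j$, and we write $\ell$ in cell $(i,j)$. Vertex $\alpha$ has $p$ edges of each color $j$, and we let $M_j$ be the multiset of their other ends.

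If $p>0$, form the bigraph with parts $[n]$ and $[k]$ in which $j$ is joined to the members of $M_j$, with multiplicity. Apply Theorem \ref{dewerra} with the $p$ new rows as colors. Vertex $j$ has exactly one edge $j\ell$ of each color $i$, and we write $\ell$ in cell $(i,j)$.

Every cell is now filled. By \eqref{P1}, the counts in the old lines and in the whole array are correct. Symbol $\ell$ occurs $\approx(x_\ell+z_\ell)/q$ times in each new column and $\approx(y_\ell+z_\ell)/p$ times in each new row. By \eqref{P2}, these numbers lie in $B_\ell$ and $A_\ell$, respectively.
\end{proof}

We now regroup the conditions on a profile. Call an integer vector $\pi_\ell$ {\it basic} if it satisfies \eqref{P1} together with
\[
\begin{cases}
x_{i\ell},\ y_{j\ell},\ t_\ell\ge0 & \text{for } i\in[r],\ j\in[s],\\
x_\ell\le qb'_\ell,\quad y_\ell\le pa'_\ell,\\
pa_\ell\le d_\ell-x_\ell\le pa'_\ell,\quad qb_\ell\le d_\ell-y_\ell\le qb'_\ell & \text{if $\ell$ is exact}.
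\end{cases}
\]
Thus being basic confines each of the numbers $x_{i\ell},y_{j\ell},x_\ell,y_\ell,t_\ell$ to an interval, and imposes nothing else. In particular, $z_\ell$ may be negative. The two conditions left over are
\begin{gather}
z_\ell\ge0,\label{Z}\\
x_\ell+z_\ell\le qb'_\ell,\qquad y_\ell+z_\ell\le pa'_\ell.\label{Ln}
\end{gather}
Every profile is basic and satisfies \eqref{Z} and \eqref{Ln}. The converse also holds. Indeed, if $\ell$ is exact, then $t_\ell=d_\ell$, so a basic vector already satisfies \eqref{P2}. If $\ell$ is not exact, then the lower bounds in \eqref{P2} are zero by \eqref{hyp}.

Each of \eqref{Z} and \eqref{Ln} on its own leads to a network. The network $N$ has terminals $u_i$ ($i\in[r]$), $v_j$ ($j\in[s]$), $\gamma$ and $\omega$, with supplies $q$, $p$, $pq$ and $-|E|$, respectively. For each symbol $\ell$ it has three more vertices $\ell,\ell',\ell''$ and the following arcs, each listed with the number it carries.
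\[
\begin{array}{c|cccccc}
\text{arc}&u_i\to\ell'&\ell'\to\ell&v_j\to\ell''&\ell''\to\ell&\gamma\to\ell&\ell\to\omega\\ \hline
\text{value}&x_{i\ell}&x_\ell&y_{j\ell}&y_\ell&z_\ell&t_\ell
\end{array}
\]
The bounds on the arcs are those in the definition of a basic vector and in \eqref{Z}. So the relaxed flows of $N$ are the families of basic vectors satisfying \eqref{Z}, and its flows are the balanced ones.

The network $N'$ has terminals $u_i$, $\alpha$, $v_j$ and $\beta$, with supplies $q$, $pn$, $-p$ and $-qm$, respectively. For each $\ell$ it has four more vertices $\ell',\ell^-,\ell^+,\ell''$ and the following arcs.
\[
\begin{array}{c|ccccccc}
\text{arc}&u_i\to\ell'&\ell'\to\ell^-&\alpha\to\ell^-&\ell^-\to\ell^+&\ell^+\to\beta&\ell^+\to\ell''&\ell''\to v_j\\ \hline
\text{value}&x_{i\ell}&x_\ell&y_\ell+z_\ell&t_\ell&x_\ell+z_\ell&y_\ell&y_{j\ell}
\end{array}
\]
The bounds are those in the definition of a basic vector and in \eqref{Ln}. Any relaxed flow has the displayed form, with $z_\ell:=t_\ell-x_\ell-y_\ell$. So the relaxed flows of $N'$ are the families of basic vectors satisfying \eqref{Ln}. Since $pn=ps+pq$ and $qm=qr+pq$, its flows are again the balanced ones.

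The next lemma is in the spirit of the Mendelsohn--Dulmage theorem \cite{MD}: two requirements that can be met separately can be met together.

\begin{lemma}\label{exchange}
If both $N$ and $N'$ have a flow, then there is a balanced family of profiles.
\end{lemma}

\begin{proof}
Let $\pi^*$ be a balanced family of basic vectors satisfying \eqref{Z}, and let $\pi$ be one satisfying \eqref{Ln}. Suppose that $z_{\ell_0}<0$ for some entry of $\pi$. We modify $\pi$ so that it stays balanced and basic and still satisfies \eqref{Ln}, while $\sum_\ell\max\{0,-z_\ell\}$ drops by one. Repeating this step proves the lemma.

Regard both $\pi$ and $\pi^*$ as functions on the arcs of $N$. They have the same net outflow at every vertex, so $\pi^*-\pi$ is a circulation. Form a digraph $D$ by keeping the arcs of $N$ on which $\pi^*>\pi$, reversing those on which $\pi^*<\pi$, and deleting the others. Then $|\pi^*-\pi|$ is a positive circulation on $D$, so every arc of $D$ lies on a directed cycle.

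Since $z_{\ell_0}<0\le z^*_{\ell_0}$, the arc $\gamma\to\ell_0$ belongs to $D$. Take a directed cycle through it. This cycle returns to $\gamma$ from a vertex $\ell\in[k]$ with $z_\ell>z^*_\ell\ge0$. We can therefore follow the cycle from $\gamma$ to the {\it first} vertex $\ell_1\in[k]$ with $z_{\ell_1}>0$. Call this path $P$. Move the value of $\pi$ on each arc of $P$ one unit toward its value in $\pi^*$, and decrease $z_{\ell_1}$ by one.

This sends one unit around a cycle, so the new family is balanced. Each of $x_{i\ell},y_{j\ell},x_\ell,y_\ell,t_\ell$ stays between its values in $\pi$ and $\pi^*$, so the new vectors are basic. To check \eqref{Ln} for a symbol $\ell$, there are three cases.
\begin{itemize}
\item If the vertex $\ell$ is not on $P$, then $x_\ell$, $y_\ell$ and $z_\ell$ are unchanged.
\item If $\ell$ is on $P$ and $\ell\ne\ell_1$, then the new value of $z_\ell$ is at most $0$. Hence \eqref{Ln} follows from the inequalities $x_\ell\le qb'_\ell$ and $y_\ell\le pa'_\ell$, which hold for every basic vector.
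\item If $\ell=\ell_1$, then $z_\ell$ drops by one, while $x_\ell$ and $y_\ell$ each rise by at most one.
\end{itemize}
Finally, $z_{\ell_0}$ has risen by one, $z_{\ell_1}$ is still non-negative, and no other $z_\ell$ has changed.
\end{proof}

A {\it block weighting} $w$ gives weights $w_i$, $w'_j$ and $w_0$ to the block of row $i$, the block of column $j$ and the corner, respectively. We put
\[
w(E):=q\sum_iw_i+p\sum_jw'_j+pq\,w_0,\qquad
\langle w,\pi\rangle:=\sum_\ell\Big(\sum_iw_ix_{i\ell}+\sum_jw'_jy_{j\ell}+w_0z_\ell\Big).
\]
We say that $w$ is {\it attainable} if $w(E)\le\langle w,\pi\rangle$ for some family $\pi$ of profiles, balanced or not.

\begin{lemma}\label{attain}
If every block weighting with values in $\{-1,0,1\}$ is attainable, then $L$ has a completion. If all symbols are exact, it is enough to assume this for the weightings with values in $\{0,1\}$ and those with values in $\{-1,0\}$.
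\end{lemma}

\begin{proof}
A family of profiles is a relaxed flow in both networks. One such family exists by hypothesis, so $g\le f$ on every arc. Let $U$ be a set of terminals, with indicator function $\chi$, and define $w$ by
\begin{align*}
w_i&=\chi(u_i)-\chi(\omega),& w'_j&=\chi(v_j)-\chi(\omega),& w_0&=\chi(\gamma)-\chi(\omega)&&\text{in }N,\\
w_i&=\chi(u_i)-\chi(\beta),& w'_j&=\chi(\alpha)-\chi(v_j),& w_0&=\chi(\alpha)-\chi(\beta)&&\text{in }N'.
\end{align*}
In both cases $\theta(U)=w(E)$, and the relaxed flow $\phi$ given by a family $\pi$ has $\partial\phi(U)=\langle w,\pi\rangle$. Since $w$ is attainable, Lemma \ref{terminals} gives flows in $N$ and $N'$. Lemmas \ref{exchange} and \ref{outline} then give a completion.

If all symbols are exact, then \eqref{Ln} holds for every basic vector, so a flow in $N$ is already a balanced family of profiles. The weightings used for $N$ have values in $\{0,1\}$ or in $\{-1,0\}$.
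\end{proof}

\noindent\textit{Proof of Theorem \ref{general}.}
Necessity was shown in the introduction. For sufficiency, let $w$ be a block weighting with values in $\{-1,0,1\}$, viewed as a function on $E$. By \eqref{WH} there are placements $S_1,\dots,S_k$ with $w(E)\le\sum_\ell w(S_\ell)$. Their profiles show that $w$ is attainable, so Lemma \ref{attain} applies.

For the algorithm, look for flows in $N$ and $N'$. If either search fails, there is no completion, because a completion gives a flow in both. Otherwise apply the step in Lemma \ref{exchange} repeatedly. Since $t_\ell\ge0$, the number of steps is at most $\sum_\ell(x_\ell+y_\ell)\le mn$. The two edge-colorings in Lemma \ref{outline} finish the construction.
\qed

\section{Ryser's Theorem for $\brho$-latin Rectangles}

\noindent\textit{Proof of Theorem \ref{main}.}
We saw in the introduction that (a) implies (b). Let $H_{I,J}$ be the union of the blocks of the rows in $I$ and the columns in $J$, and let $H^+_{I,J}$ be its union with the corner. The sizes of these two sets are the left sides of \eqref{A} and \eqref{B}. Fix $\ell$, and let $x=\min\{q,\mu_I(\ell)\}$ and $y=\min\{p,\mu_J(\ell)\}$. The row blocks share no line with the column blocks, so
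\[
\nu_\ell(H_{I,J})=x+y.
\]
After writing $x+y$ copies of $\ell$ in $H_{I,J}$, we can write $\min\{q-x,p-y\}$ more in the corner, for a total of $\min\{q+y,p+x\}$. This is best possible. Indeed, the new columns hold at most $q$ copies and the rest of $H^+_{I,J}$ holds at most $y$, and similarly for the rows. Hence
\[
\nu_\ell(H^+_{I,J})=\min\{p+q,\ p+\mu_I(\ell),\ q+\mu_J(\ell)\}.
\]
So (c) says precisely that the inequality in \eqref{HCC} holds for every union of blocks. In particular, (b) implies (c).

Now assume (c). We apply Theorem \ref{general} with $A_\ell=B_\ell=[0,1]$ and $\sigma_\ell=0$, so that \eqref{hyp} holds. Let $w:E\to\{-1,0,1\}$ be constant on each block, and let $H=w^{-1}(1)$. Each $\ell$ has a placement of size $\min\{d_\ell,\nu_\ell(H)\}$ inside $H$. As $H$ is a union of blocks,
\[
w(E)\le|H|\le\sum_\ell\min\{d_\ell,\nu_\ell(H)\}\le\sum_\ell h_\ell(w).
\]
Thus $L$ has a completion, which is (a).
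\qed

\section{Corollaries}

In this section $m=n$ and $\sum_\ell\rho_\ell=n^2$, so that
\begin{equation}\label{total}
\sum_\ell d_\ell=|E|=pq+rq+sp=pn+rq.
\end{equation}

Our first corollary replaces Theorem \ref{old}. Its conditions appear in \cite{Bah} in special cases: \eqref{A} is shown there to suffice when every $d_\ell\le\min\{p,q\}$, and \eqref{rows} and \eqref{cols} when every $e_\ell\ge r+s-\rho_\ell$.

\begin{corollary}\label{square}
Let $1\le\rho_\ell\le n$ for all $\ell$. An $r\times s$ $\brho$-latin rectangle extends to a $\brho$-latin square of order $n$ if and only if \eqref{A} holds for all $I,J$, and
\begin{align}
d_\ell&\le p+q&&\forall\ell\in[k],\label{ryser}\\
\sum_\ell\big((d_\ell-p)\dotdiv\mu_I(\ell)\big)&\le|\bar I|\,q&&\forall I\subseteq[r],\label{rows}\\
\sum_\ell\big((d_\ell-q)\dotdiv\mu_J(\ell)\big)&\le|\bar J|\,p&&\forall J\subseteq[s].\label{cols}
\end{align}
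If $r+s\le n$, then \eqref{rows} and \eqref{cols} alone suffice. On the other hand, whenever $\max\{r,s\}<n<r+s$, there is an instance in which \eqref{A} is the only condition that fails.
\end{corollary}

\begin{proof}
Subtracting \eqref{B} from \eqref{total} shows that \eqref{B} is equivalent to
\[
\sum_\ell\max\big\{0,\ d_\ell-p-q,\ d_\ell-p-\mu_I(\ell),\ d_\ell-q-\mu_J(\ell)\big\}\le|\bar I|\,q+|\bar J|\,p.
\]
Taking $J=[s]$ gives \eqref{rows}, taking $I=[r]$ gives \eqref{cols}, and taking both gives \eqref{ryser}. Conversely, under \eqref{ryser} this inequality follows by adding \eqref{rows} and \eqref{cols}. So the first statement follows from Theorem \ref{main}.

Next let $r+s\le n$, that is, $r\le q$ and $s\le p$. Then $d_\ell\le n\le p+q$, so \eqref{ryser} holds. We derive \eqref{A} from \eqref{rows}. Fix $I$ and $J$, and let $K=\{\ell\mid\mu_I(\ell)+\mu_J(\ell)\le d_\ell\}$. Since $\mu_I(\ell)\le q$ and $\mu_J(\ell)\le p$, the right side of \eqref{A} equals
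\[
\sum_{\ell\notin K}d_\ell+\sum_{\ell\in K}\mu_I(\ell)+\sum_{\ell\in K}\mu_J(\ell).
\]
Each row of $L$ misses at least $|K|-s$ symbols of $K$, and each column misses at least $|K|-r$. This proves \eqref{A} if $|K|\ge n$, so let $|K|<n$. By \eqref{rows} we have $\sum_{\ell\in K}(d_\ell-p-\mu_I(\ell))\le|\bar I|q$. Subtracting this from \eqref{total} and using $|J|\le p$, we get
\[
\sum_{\ell\notin K}d_\ell+\sum_{\ell\in K}\mu_I(\ell)\ge|I|q+p(n-|K|)\ge|I|q+|J|(n-|K|).
\]
Adding $\sum_{\ell\in K}\mu_J(\ell)\ge|J|(|K|-r)$ gives \eqref{A}.

Finally let $\max\{r,s\}<n<r+s$. Take $n-1$ {\it large} symbols with $\rho_\ell=n$ and $n$ {\it small} symbols with $\rho_\ell=1$. Let $L$ be an $r\times s$ subarray of a latin square of order $n-1$ on the large symbols. These have $e_\ell\ge r+s-n+1$, so \eqref{ryser} holds. In \eqref{rows} a large symbol contributes $\mu_{\bar I}(\ell)$ and a small one contributes nothing, so the left side is $|\bar I|(q-1)$. Thus \eqref{rows} holds, and so does \eqref{cols}. In an extension every line would contain a small symbol. The old lines would then use $r+s>n$ small symbols, which is impossible. Hence \eqref{A} fails.
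\end{proof}

\begin{remark}
If $s=n$, then \eqref{A} and \eqref{B} both become $|J|p\le\sum_\ell\min\{d_\ell,p,\mu_J(\ell)\}$, and we recover the theorem of \cite{GHHO}. If $k=n$, then \eqref{ryser} is Ryser's condition $e_\ell\ge r+s-n$. Under that condition, \eqref{A}, \eqref{rows} and \eqref{cols} hold with equality, and we recover Ryser's theorem.
\end{remark}

We now allow $\rho_\ell>n$. An {\it equitable $\brho$-latin square} \cite{BJ} is an $n\times n$ array in which $\ell$ occurs $\rho_\ell$ times in all and $\approx\rho_\ell/n$ times in each line. Let
\[
c_\ell:=\lceil\rho_\ell/n\rceil,\qquad \delta_\ell:=nc_\ell-\rho_\ell,\qquad \tau_\ell:=(r+s)c_\ell-\rho_\ell-e_\ell,\qquad \kappa:=\sum_\ell c_\ell-n.
\]
A line of $L$ is {\it $\ell$-short} if it has fewer than $c_\ell$ copies of $\ell$. Let $\lambda_I(\ell)$ be the minimum of $\delta_\ell$ and the number of $\ell$-short rows in $I$, and define $\lambda_J(\ell)$ in the same way for columns. The next result removes the auxiliary sequence from \cite[Theorem 1.3]{BJ}.

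\begin{corollary}\label{equitable}
Let $L$ be an $r\times s$ array in which each $\ell$ occurs at most $c_\ell$ times in each line. Then $L$ extends to an equitable $\brho$-latin square of order $n$ if and only if, for all $I$ and $J$,
\begin{align}
(|I|+|J|)\kappa&\le\sum_\ell\big(\lambda_I(\ell)+\lambda_J(\ell)\big),\label{E1}\\
(|\bar I|+|\bar J|)\kappa&\ge\sum_\ell\psi_{I,J}(\ell),\label{E2}
\end{align}
where
\[
\psi_{I,J}(\ell):=\max\Big\{\tau_\ell-\lambda_I(\ell)-\lambda_J(\ell),\ \big((\delta_\ell-p)\dotdiv\lambda_I(\ell)\big)+\big((\delta_\ell-q)\dotdiv\lambda_J(\ell)\big)\Big\}.
\]
\end{corollary}

\begin{proof}
Take $A_\ell=B_\ell=[\lfloor\rho_\ell/n\rfloor,c_\ell]$ and $\sigma_\ell=\rho_\ell$, so all symbols are exact. A profile of $\ell$ is determined by the sets
\[
R_\ell=\{i\mid e_{i\ell}+x_{i\ell}=c_\ell-1\},\qquad C_\ell=\{j\mid e'_{j\ell}+y_{j\ell}=c_\ell-1\},
\]
which consist of $\ell$-short lines. From $x_\ell=rc_\ell-e_\ell-|R_\ell|$, $y_\ell=sc_\ell-e_\ell-|C_\ell|$ and $t_\ell=d_\ell$ we obtain
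\[
y_\ell+z_\ell=pc_\ell-\delta_\ell+|R_\ell|,\qquad x_\ell+z_\ell=qc_\ell-\delta_\ell+|C_\ell|,\qquad z_\ell=|R_\ell|+|C_\ell|-\tau_\ell.
\]
Hence the profiles correspond to the pairs $(R_\ell,C_\ell)$ of sets of $\ell$-short rows and columns with
\begin{equation}\label{pairs}
\delta_\ell-p\le|R_\ell|\le\delta_\ell,\qquad \delta_\ell-q\le|C_\ell|\le\delta_\ell,\qquad |R_\ell|+|C_\ell|\ge\tau_\ell.
\end{equation}
(If $n$ divides $\rho_\ell$, then $\delta_\ell=0$, and both descriptions force $R_\ell=C_\ell=\emptyset$.) Let $w_{I,J}$ be the block weighting that is $1$ on the blocks of $I$ and $J$ and $0$ elsewhere. For every family $\pi$ of profiles,
\begin{equation}\label{identity}
\langle w_{I,J},\pi\rangle-w_{I,J}(E)=(|I|+|J|)\kappa-\sum_\ell\big(|R_\ell\cap I|+|C_\ell\cap J|\big).
\end{equation}
Moreover, \eqref{pairs} gives $|R_\ell\cap I|\le\lambda_I(\ell)$ and $|C_\ell\cap J|\le\lambda_J(\ell)$, and therefore
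\begin{equation}\label{extreme}
|R_\ell\cap I|+|C_\ell\cap J|\le\lambda_I(\ell)+\lambda_J(\ell),\qquad |R_\ell\cap\bar I|+|C_\ell\cap\bar J|\ge\psi_{I,J}(\ell).
\end{equation}
For a balanced family the left side of \eqref{identity} is zero for all $I$ and $J$. So \eqref{E1} and \eqref{E2} are necessary.

Conversely, assume \eqref{E1} and \eqref{E2}. Taking $I=[r]$ and $J=[s]$ in \eqref{E2} shows that, for every $\ell$,
\[
\lambda_{[r]}(\ell)\ge\delta_\ell-p,\qquad\lambda_{[s]}(\ell)\ge\delta_\ell-q,\qquad\lambda_{[r]}(\ell)+\lambda_{[s]}(\ell)\ge\tau_\ell.
\]
Fix $I,J,\ell$, and let $X_0=\max\{\lambda_I(\ell),\delta_\ell-p\}$ and $Y_0=\max\{\lambda_J(\ell),\delta_\ell-q\}$. We can choose integers $X\in[X_0,\lambda_{[r]}(\ell)]$ and $Y\in[Y_0,\lambda_{[s]}(\ell)]$ with $X+Y=\max\{X_0+Y_0,\tau_\ell\}$. Let $R_\ell$ consist of $X$ $\ell$-short rows, as many as possible from $I$, and let $C_\ell$ consist of $Y$ $\ell$-short columns, as many as possible from $J$. Then \eqref{pairs} holds, and both inequalities in \eqref{extreme} are equalities. By \eqref{identity}, the resulting family attains $-w_{I,J}$ because of \eqref{E1}, and it attains $w_{\bar I,\bar J}$ because of \eqref{E2}.

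By \eqref{total}, adding a constant to all weights does not affect attainability. Every block weighting with values in $\{0,1\}$ or in $\{-1,0\}$ differs by a constant from some $\pm w_{I,J}$. Lemma \ref{attain} now gives the extension.
\end{proof}

\section{The Limits of Hall's Condition}\label{examples}

It is natural to hope that Theorem \ref{general} holds without \eqref{hyp}. One may also hope that Theorem \ref{main} survives when $L$ has at most one empty cell in each column, as Hilton and Vaughan \cite{HV} proved for ordinary latin squares. Both statements are false, even if \eqref{WH} is required for all real weights.

Our examples have $m=n=7$ and use the arrays
\[
L_1=\begin{array}{|cccccc|}\hline
5&5&1&2&2&4\\
5&5&2&1&1&3\\
1&2&3&4&1&2\\
2&1&2&3&4&1\\
2&1&4&1&3&2\\
4&3&1&2&2&1\\ \hline
\end{array}
\qquad\qquad
L_2=\begin{array}{|cccccc|}\hline
\cdot&6&3&7&8&4\\
8&4&5&2&7&6\\
6&7&8&3&1&5\\
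4&2&7&1&3&8\\
7&8&1&4&2&3\\
3&5&6&8&4&\cdot\\ \hline
\end{array}
\]
where a dot marks an empty cell, which we count as part of $E$. We write $ij$ for the cell $(i,j)$. In each example we list two placements of every symbol, possibly equal, so that every empty cell is covered exactly twice. Summing their weights gives \eqref{WH} for every $w:E\to\mathbb R$.

\begin{example}\label{parity}
For $L_1$, require that symbols $1$ and $2$ occur once or twice in each line, with no further restriction on their totals. Require that $3$ and $4$ occur at most once in each line and exactly $6$ times in all, and that $5$ occur exactly $12$ times. Only symbols $1$ and $2$ violate \eqref{hyp}. For symbol $5$ take, twice, the set of the eight empty cells in rows $3,\dots,6$ and columns $3,\dots,6$. For the others take
\[
1:\ \{17,71\},\{77\};\qquad 2:\ \{27,72\},\{77\};\qquad 3:\ \{17\},\{71\};\qquad 4:\ \{27\},\{72\}.
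\]
Nevertheless there is no completion. The eight cells above can only receive $5$, and this uses up that symbol. Cells $17$ and $71$ must then receive $1$ or $3$, and cells $27$ and $72$ must receive $2$ or $4$. Symbol $1$ has to appear in row $7$ and in column $7$, and symbol $3$ has to appear once more. So cell $77$ must contain $1$ or $3$. By the same argument it must contain $2$ or $4$, a contradiction.
\end{example}

\begin{example}\label{holes}
For $L_2$, let $\brho=(6,6,6,6,5,6,7,7)$, whose sum is $49$. Then $(d_1,\dots,d_8)=(3,3,1,1,2,2,2,1)$. For $i=1,\dots,6$, row $i$ and column $i$ miss the same symbols, namely
\[
\{1,2,5\},\quad\{1,3\},\quad\{2,4\},\quad\{5,6\},\quad\{5,6\},\quad\{1,2,7\},
\]
respectively. Take the placements
\begin{gather*}
1:\ \{11,27,72\},\{66,17,71\};\qquad 2:\ \{11,37,73\},\{66,17,71\};\\
3:\ \{27\},\{72\};\qquad 4:\ \{37\},\{73\},
\end{gather*}
and take $\{47,74\}$, $\{57,75\}$, $\{67,76\}$, $\{77\}$ twice each for $5,6,7,8$, respectively. Applying \eqref{WH} to indicator functions shows that Hall's constrained condition holds.

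However, $L_2$ does not extend to a $\brho$-latin square. Cells $47,57,74,75$ use both remaining copies of $5$. So cells $11,17,71$ receive symbols from $\{1,2\}$, and hence $17$ and $71$ receive the same one. If it is $1$, then $27$ and $72$ both receive $3$. If it is $2$, then $37$ and $73$ both receive $4$. Either case contradicts $d_3=d_4=1$.

Now fill cell $66$ with a ninth symbol, with $\rho_9=1$, and delete $66$ from the sets above. The same arguments show that Hall's constrained condition holds and that there is no extension to a $7\times7$ $\brho$-latin rectangle. So in the setting of Theorem \ref{main}, one empty cell in $L$ is already too many.
\end{example}

We do not have an explicit criterion for completion when \eqref{hyp} fails. By Example \ref{parity}, such a criterion cannot consist of weighted Hall inequalities alone.

\end{document}
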